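\documentclass[pra,aps,twocolumn]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage{bm}

\begin{document}

\title{Engineering arbitrary quantum operations on traveling light beams with a minimal number of detected photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We propose a heralded optical scheme for general quantum operations on light and determine how many photons it, or any other Gaussian circuit with photon counting, has to detect. A polynomial of degree $d$ in the creation and annihilation operators of one mode, combined with noiseless attenuation, requires at least $d$ photons. We prove that $d$ photons suffice for a generic polynomial and $d+10$ for every polynomial. Every gate on the first $N+1$ Fock states can be implemented exactly with $2N$ photons. For $N\geq 2$ this is optimal in the worst case, and a generic gate needs exactly $2N-1$. For two or more modes, every gate on a truncated Fock space of dimension $D$ can be implemented exactly with $[\sqrt{2}+o(1)]D$ photons, and the constant $\sqrt{2}$ cannot be lowered.
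\end{abstract}

\maketitle

\section{Introduction}

Interference, squeezing and coherent displacement of light are deterministic laboratory tools, but they generate only Gaussian transformations. The missing nonlinearity is usually supplied by counting photons in auxiliary modes and accepting a selected outcome \cite{KLM01,Scheel03}. Each heralding photon has to survive losses and be registered by an imperfect detector. The total number of detected photons is therefore a basic measure of the cost of an operation.

Building on a proposal of Kim \emph{et al.} \cite{Kim08}, Fiur\'{a}\v{s}ek \cite{Fiurasek09} showed that $N$ photon additions and $N$ photon subtractions can be coherently combined into any operator $h^{\hat n}P_N(\hat n)$. Here $P_N$ is a polynomial of degree $N$ in the photon number operator and $h<1$ is an attenuation factor. Detection of $2N$ photons thus gives any \emph{diagonal} gate on the Fock states $|0\rangle,\ldots,|N\rangle$. Sequences of additions and subtractions have since been used for noiseless amplification \cite{Zavatta11} and for emulation of Kerr nonlinearity \cite{Costanzo17}, and addition of several photons has been demonstrated \cite{Fadrny24}. Other proposals cover superpositions of $\hat a$ and $\hat a^\dagger$ \cite{Lee10} and polynomials in a single quadrature \cite{Arzani17}. Arbitrary gates are possible in principle if suitable non-Gaussian ancillas are supplied \cite{Marek09}, but minimal photon numbers have been established mainly for particular gates such as CNOT \cite{Singh26}.

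More is known about state preparation. The number of detected photons is bounded from below by the stellar rank of the state \cite{Chabaud20,Motamedi25}, and for one mode this bound is attained \cite{Dakna99}. The number of heralding \emph{modes} needed for a generic single-mode state was conjectured in Ref.~\cite{Su19} and recently determined for circuits without displacements \cite{Fernandez26}. For several modes, Aralov \emph{et al.} \cite{Aralov25} gave a general construction based on tensor decompositions. For a generic state of at most $N$ photons in a fixed number $M$ of modes, their general bound is of order $N^{M+1}$ added photons. Since an operation on one mode corresponds to a state of two modes, this route yields a cost that is cubic in $N$ already for single-mode gates.

In this paper we remove the restriction to functions of $\hat n$ and obtain matching upper and lower bounds on the number $K$ of detected photons. For a polynomial of degree $d$ in $\hat a$ and $\hat a^\dagger$, accompanied by the same factor $h^{\hat n}$ as above, the minimal number satisfies
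\begin{equation}
d\leq K\leq d+10,
\label{main1}
\end{equation}
with $K=d$ in the generic case. The $2N$ photons that set the $N+1$ diagonal elements of a gate in Ref.~\cite{Fiurasek09} turn out to be enough to set all $(N+1)^2$ elements, and a generic gate needs exactly $2N-1$. For $m\geq 2$ modes with at most $N$ photons each and $D=(N+1)^m$, both the generic and the worst-case cost of a gate are
\begin{equation}
K=[\sqrt{2}+o(1)]D, \qquad D\rightarrow\infty .
\label{main2}
\end{equation}
All implementations are exact for ideal components and use finite squeezing. The savings come from letting the detected photons be correlated in pairs, so that $K$ photons carry about $K^2/2$ adjustable amplitudes. Our results concern the photon number only, and we do not optimize the success probability.

Section II introduces the setup and its description by weighted graphs. Polynomial operations are treated in Sec.~III, single-mode gates in Sec.~IV, and multimode gates in Sec.~V. Section VI discusses state preparation and the limitations of the results.

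\section{Setup description}

We describe an operator $\hat W$ by its Bargmann kernel
\begin{equation}
W(z,w)=\langle 0|e^{z\hat a}\hat W e^{w\hat a^\dagger}|0\rangle
=\sum_{j,k}\frac{\langle j|\hat W|k\rangle}{\sqrt{j!\,k!}}z^jw^k .
\end{equation}
In particular, $\hat a^{\dagger j}h^{\hat n}\hat a^k$ has the kernel $z^jw^ke^{hzw}$. For $m$ modes, $z$ and $w$ have $m$ components each.

Our lower bounds apply to the following class of schemes. The signal and any number of vacuum ancillas undergo an arbitrary Gaussian unitary operation. All ancillas are then measured in the Fock basis, and a pattern containing $K$ photons in total is accepted. Projections onto pure Gaussian states are free in this model, and an ancilla Fock state $|n\rangle$ is charged the $n$ photons that herald it. Each branch of a scheme with feedforward is also of this form. An operation is implemented if the conditional operator equals it up to a nonzero constant.

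Let $u_i$ be the variables of the ancilla outputs. Before the measurement the kernel reads
\begin{equation}
\exp\Big[Q(z,w)+\sum_i u_i l_i(z,w)+\frac12\sum_{i,j}A_{ij}u_iu_j\Big],
\end{equation}
where $Q$ has degree at most two and the $l_i$ are affine functions. Each detected photon corresponds to one derivative with respect to some $u_i$, taken at $u=0$. We label the photons by $1,\ldots,K$, repeating the data of a mode as many times as it is occupied. The conditional kernel is then proportional to $He^{Q}$, where
\begin{equation}
H=\sum_{\mathcal M}\;\prod_{\{i,j\}\in\mathcal M}A_{ij}\prod_{k\ \mathrm{unmatched}}l_k .
\label{H}
\end{equation}
The sum runs over all matchings $\mathcal M$, i.e., all sets of disjoint pairs from $\{1,\ldots,K\}$, including the empty set. This is the well-known loop hafnian \cite{Bjorklund19,Quesada19}. We call $H$ the polynomial of a graph with $K$ vertices, affine loops $l_i$ and constant edge weights $A_{ij}$. Clearly $\deg H\leq K$. If $H_i$ and $H_{ij}$ denote the polynomials of the graph with one or two vertices removed, then
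\begin{equation}
\frac{\partial H}{\partial l_i}=H_i,\qquad \frac{\partial H}{\partial A_{ij}}=H_{ij}.
\label{derivatives}
\end{equation}

We now describe a setup that realizes any prescribed graph, with loops $l_i=\alpha_iz+\beta_iw+\gamma_i$. The signal first meets a beam splitter with amplitude transmittance $t$ and reflectance $r>0$, which subtracts photons into mode $B$. It then passes through a nonlinear crystal with squeezing constant $\mathrm{artanh}\,\lambda>0$, which adds photons and emits their twins into mode $C$. The kernel at this stage is
\begin{equation}
\sqrt{1-\lambda^2}\,\exp(hzw+\lambda z u_C+r w u_B),
\end{equation}
where $h=t\sqrt{1-\lambda^2}$ can take any value in $[0,1)$. In Ref.~\cite{Fiurasek09} the added and subtracted photons are heralded separately. Here modes $B$ and $C$ enter a common detection block, together with $K$ auxiliary modes prepared in the Gaussian state
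\begin{equation}
\mathcal N\exp\Big(\sqrt2\,\epsilon\sum_i\gamma_i\hat e_i^\dagger
+2\epsilon^2\sum_{i<j}A_{ij}\hat e_i^\dagger\hat e_j^\dagger\Big)|0\rangle .
\label{ancilla}
\end{equation}
This state is normalizable if $2\epsilon^2\|A\|<1$, where $A$ is symmetric with zero diagonal. A passive interferometer couples the inputs to $K$ detected modes $\hat f_i$,
\begin{gather}
\hat c^\dagger\rightarrow\frac{\epsilon}{\lambda}\sum_i\alpha_i\hat f_i^\dagger+\ldots,\qquad
\hat b^\dagger\rightarrow\frac{\epsilon}{r}\sum_i\beta_i\hat f_i^\dagger+\ldots,\nonumber\\
\hat e_i^\dagger\rightarrow\frac{1}{\sqrt2}\hat f_i^\dagger+\ldots,
\end{gather}
where the dots stand for the remaining output ports. The displayed $K\times(K+2)$ matrix has norm at most one if $2\epsilon^2(\|\alpha\|^2/\lambda^2+\|\beta\|^2/r^2)\leq1$, and it can then be completed to a unitary matrix. Both conditions hold for small $\epsilon>0$. We accept the event with one photon in each mode $\hat f_i$ and none in the remaining ports. The resulting kernel is exactly
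\begin{equation}
W(z,w)=\sqrt{1-\lambda^2}\,\mathcal N\epsilon^K H(z,w)\,e^{hzw}.
\label{W}
\end{equation}
For $m$ modes we place one beam splitter and one crystal in each mode and use a single detection block.

The choice $t=0$ gives $h=0$, and the device becomes a generalization of the quantum scissors \cite{Pegg98}. If the input is first displaced by $-b^\ast$, the kernel becomes proportional to $e^{bw}H(z,w-b^\ast)$. The shift can be absorbed into the constants $\gamma_i$, so all kernels $e^{bw}H(z,w)$ are available as well.

The design problem is thus reduced to finding a small graph with a given polynomial. We shall need three rules for building graphs, in which the loops may also depend on auxiliary variables $y$.

\emph{Rule 1. A product $ll'$ of two affine functions can be added to an edge weight at the cost of four vertices.} To see this, consider the edge $\{i,j\}$ and an affine function $q$. Add two vertices with loops $q$ and $0$. Join the second one by unit edges to the first one, to $i$ and to $j$. Finally, subtract $q$ from $l_i$ and $l_j$. The vertex with zero loop must be matched, and its three possible partners give
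\begin{align}
&(H-qH_i-qH_j+q^2H_{ij})+q(H_i-qH_{ij})\nonumber\\
&\quad+q(H_j-qH_{ij})=H-q^2H_{ij}.
\end{align}
The net effect is $A_{ij}\rightarrow A_{ij}-q^2$. Two such steps, with $q=i(l+l')/2$ and $q=(l-l')/2$, add $ll'$.

\emph{Rule 2. If $H(y)$ and $F(y)$ have graphs with $K$ and $K'$ vertices, then $F(\partial_y)H(y)|_{y=0}$ has a graph with $K+K'$ vertices.} Both polynomials may also depend on $z$ and $w$. Join vertex $i$ of the first graph to vertex $j$ of the second by an edge with the constant weight $\nabla_yl_i\cdot\nabla_yl'_j$, and set $y=0$ in all loops. By the Leibniz rule, a product of factors $l'_j(\partial_y)$ acting on a product of factors $l_i(y)$ gives at $y=0$ the sum over all matchings between the two sets of factors, with just these weights. Applying this to each pair of terms of $F$ and $H$ proves the rule.

\emph{Rule 3. A sum of products containing $f$ factors in total, each of the form $\mathrm{const}+ll'$, has a graph with at most $6f$ vertices.} This is a version of Valiant's path construction \cite{Valiant79}. Take two terminal vertices and connect them by a separate path for each product. The edge weights along a path are the factors of the product, with a unit edge inserted between consecutive factors. All loops are zero, so only perfect matchings contribute. Such a matching uses the factor edges of exactly one path and the unit edges of all the others. There are at most $2f$ vertices, and Rule 1 adds at most $4f$.

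We also use two standard facts about a polynomial map $\mathbb C^p\rightarrow\mathbb C^{p'}$ \cite{Harris92}. If its Jacobian has rank $p'$ at some point, then its image contains a neighborhood of the value at that point (the inverse function theorem) and also the complement of a proper algebraic subset (Chevalley's theorem). If $p<p'$, then its image lies in a proper algebraic subset. We call a property \emph{generic} if it holds outside a proper algebraic subset. Such a subset is closed and has measure zero. In a space of matrices, it also meets the unitary group in a set of zero Haar measure. Parameter counts and Jacobian ranks were applied to single-mode state preparation in Refs.~\cite{Su19,Fernandez26}.

\section{Polynomial operations}

Let $P=\sum c_{jk}z^jw^k$ have total degree $d\geq1$, fix $0\leq h<1$, and consider
\begin{equation}
\hat W_P=\sum_{j,k}c_{jk}\,\hat a^{\dagger j}h^{\hat n}\hat a^k .
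\label{WP}
\end{equation}
For $h>0$ these are all the products of $h^{\hat n}$ with a polynomial in $\hat a$ and $\hat a^\dagger$. The factor $h^{\hat n}$ makes the operator bounded, and $h$ can be arbitrarily close to one. We prove the following statement.

\emph{Every scheme for $\hat W_P$ detects at least $d$ photons. The setup of Sec.~II implements $\hat W_P$ with $d$ photons for generic $P$, and with at most $d+10$ photons for every $P$.}

The lower bound is the usual stellar rank argument. If $He^Q=Pe^{hzw}$, then $e^{Q-hzw}$ is a rational function and hence a constant. Therefore $K\geq\deg H=d$.

For the upper bounds we start from a graph with $d$ vertices, no edges, and loops
\begin{equation}
l_j^0=z+jw+j^2,\qquad j=1,\ldots,d .
\end{equation}
By the Vandermonde determinant, no two of the lines $l_j^0=0$ are parallel and no three meet. Let $\Pi=\prod_jl_j^0$, $\Pi_i=\Pi/l_i^0$ and $\Pi_{ij}=\Pi/(l_i^0l_j^0)$. We switch on the edges and change the loops to $l_i^0+\delta_i$, with affine $\delta_i$. To first order,
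\begin{equation}
H=\Pi+\sum_i\delta_i\Pi_i+\sum_{i<j}A_{ij}\Pi_{ij}+\ldots
\label{linear}
\end{equation}

We claim that the first-order terms span all polynomials of degree at most $d$. The polynomial $\Pi_{ij}$ is nonzero at the intersection of lines $i$ and $j$ and vanishes at all other intersections, as in Chung--Yao interpolation \cite{Chung77}. These $d(d-1)/2$ polynomials are thus independent and form a basis of the polynomials of degree at most $d-2$. The leading homogeneous part of $\Pi_i$ is nonzero at $(z,w)=(-i,1)$ and vanishes at $(-j,1)$ for $j\neq i$, where $i$ and $j$ are vertex labels. The $d$ leading parts therefore form a basis of the homogeneous polynomials of degree $d-1$. Multiplied by $z$ and $w$, they span those of degree $d$. This proves the claim.

The Jacobian has full rank, so a generic $P$ has a graph with $d$ vertices. This resembles Dixon's representation of plane curves by symmetric determinants \cite{Dixon02}. Since $\hat W_P$ depends continuously on $P$, every $\hat W_P$ can moreover be approximated arbitrarily well in operator norm with $d$ photons.

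Exceptional polynomials do exist. If $P=z^d+w$ with $d\geq2$ had a graph with $d$ vertices, its leading part would force all loops to be independent of $w$, which is impossible. To cover every $P$, we cancel the term $\Pi$ in Eq.~(\ref{linear}) while keeping the first-order terms. The polynomial
\begin{equation}
F=-zy_1+(d-y_3-wy_2)
\end{equation}
has a graph with ten vertices: we take two vertices with loops $-z$ and $y_1$ and create the edge weight $d-y_3-wy_2$ by two uses of Rule 1. We add $y_1+jy_2+j^2y_3$ to the $j$th loop of the graph of $H$ and apply Rule 2. This gives a graph with $d+10$ vertices and the polynomial
\begin{equation}
\Phi=d\,H-\sum_jl_j^0H_j .
\end{equation}
For all values of $\delta_i$ and $A_{ij}$ we have $\deg\Phi\leq d$. The sum over $j$ multiplies each term of Eq.~(\ref{linear}) by its number of factors $l_j^0$. Hence
\begin{equation}
\Phi=\sum_i\delta_i\Pi_i+2\sum_{i<j}A_{ij}\Pi_{ij}+\ldots
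\end{equation}
The Jacobian again has full rank, but now at a point where $\Phi=0$. The image thus contains a neighborhood of zero, and with it a nonzero multiple of every $P$. This completes the proof of Eq.~(\ref{main1}).

For an important explicit class the ten extra photons are never needed. \emph{If $P$ has degree $M$ in $z$ and degree $N$ in $w$, and $c_{MN}\neq0$, then $d=M+N$ photons suffice.} The operators of Ref.~\cite{Fiurasek09} are the special case with $M=N$ and diagonal $c_{jk}$.

We first construct a graph with $M$ vertices whose polynomial is $X=z^M$, and for which the $X_i$ form a basis of the polynomials of degree less than $M$. The cases $M\leq1$ are trivial. For $M=2$ we take loops $z\pm1$ and a unit edge. For $M\geq3$ let $\rho=M-1$. We take a central vertex with loop $z$. For each root of $\omega^\rho=1$ we attach to it, by an edge of weight $\omega^2/\rho$, a vertex with loop $z-\omega$. The identity $(z^\rho-1)/(z-\omega)=\omega^{-1}\sum_{k<\rho}(z/\omega)^k$ gives
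\begin{equation}
X=z(z^\rho-1)+\frac1\rho\sum_\omega\sum_{k=0}^{\rho-1}\omega^{1-k}z^k=z^M .
\end{equation}
Removal of the center leaves $z^\rho-1$. Expansion at the vertex $\omega$ gives $X=(z-\omega)X_\omega+(\omega/\rho)\sum_{k<\rho}(z/\omega)^k$, and therefore
\begin{equation}
X_\omega=z^\rho+\sum_{k=0}^{\rho-1}\frac{k+1}{\rho}\Big(\frac z\omega\Big)^k .
\end{equation}
A discrete Fourier transform in $\omega$ yields $z,\ldots,z^{\rho-1}$ and $z^\rho+1/\rho$. Together with $z^\rho-1$ these form a basis, as required.

Now take the union of this graph and the analogous graph for $Y=w^N$. Vary the constant terms of all loops and the $MN$ edges between the two parts. The polynomial keeps its degrees in $z$ and $w$, and the coefficient of $z^Mw^N$ stays equal to one. By Eq.~(\ref{derivatives}), the derivatives are $X_iw^N$, $z^MY_j$ and $X_iY_j$, and they span all the other monomials $z^jw^k$ with $j\leq M$, $k\leq N$. We can thus reach every polynomial of this form that is close enough to $z^Mw^N$. For small $\zeta$ this includes $\zeta^{M+N}P(z/\zeta,w/\zeta)/c_{MN}$. Substituting $(z,w)\rightarrow(\zeta z,\zeta w)$ in the loops then gives a multiple of $P$.

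\section{Single-mode gates}

Let $\hat T$ be a nonzero operator on the span of $|0\rangle,\ldots,|N\rangle$, where $N\geq1$, and let $T(z,w)=\sum_{j,k\leq N}T_{jk}z^jw^k$ be its kernel. A scheme implements the gate $\hat T$ if it acts as $\hat T$ on all inputs from this space, with no leakage to higher Fock states. In terms of kernels,
\begin{equation}
He^Q\equiv T \pmod{w^{N+1}} .
\label{gate}
\end{equation}

\emph{Every gate can be implemented with at most $2N$ photons. For $N\geq2$ some unitary gates require $2N$ photons. For a generic gate, and hence for almost every unitary gate, the minimal number is exactly $2N-1$.}

To prove the first claim, let $M\leq N$ be the degree of $T$ in $z$, and let $P$ be $e^{-bw}T$ truncated after $w^N$. The coefficient of $z^Mw^N$ in $P$ is
\begin{equation}
\sum_{k=0}^NT_{Mk}\frac{(-b)^{N-k}}{(N-k)!},
\end{equation}
which is nonzero for all but finitely many $b$. By the last result of Sec.~III, $P$ has a graph with $M+N$ vertices. The kernel $e^{bw}P$ is available and satisfies Eq.~(\ref{gate}).

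For a generic gate the parameter $b$ saves one photon. Consider $2N-1$ vertices with no edges and with loops $z-j$ and $w-j$, where $j=1,\ldots,N-1$, and $l=z+w$. We vary $b$, all edges, all constant terms, and the coefficients of $l$. The truncation of $e^{bw}H$ is always the kernel of a gate. We evaluate the Jacobian at the initial graph and $b=0$.

Write $X=\prod_j(z-j)$ and $Y=\prod_j(w-j)$, and let a subscript denote an omitted factor. The derivatives include the $N^2$ independent polynomials
\begin{equation}
lX_iY_j,\quad lX_iY,\quad lXY_j,\quad lXY,
\end{equation}
which vanish on the line $w=-z$. They also include the $2N$ polynomials
\begin{equation}
X_iY,\quad XY_j,\quad XY,\quad zXY .
\end{equation}
These remain independent when restricted to that line, because $XY$ has $2N-2$ distinct roots on it. None of these $N^2+2N$ independent polynomials contains $z^Mw^N$ with $M=N$. The derivative with respect to $b$ is the truncation of $wlXY$, which does contain $z^Nw^N$. The rank is therefore $(N+1)^2$, and $2N-1$ photons suffice generically.

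We turn to the lower bounds. Assume that $T(z,0)$ is not identically zero. Setting $w=0$ in Eq.~(\ref{gate}) shows that $Q(z,0)$ is constant. Up to normalization we thus have
\begin{equation}
H\equiv e^{-hzw-bw-cw^2}\,T \pmod{w^{N+1}}
\label{necessary}
\end{equation}
for some complex $h$, $b$ and $c$.

Suppose that $T_{N0}\neq0$ and $K\leq2N-2$. If $h\neq0$, then $H$ contains $z^{2N}w^N$, which is impossible. If $h=0$, the truncation of $H$ has degree at most $N$ in each variable and lacks the monomials $z^Nw^N$, $z^{N-1}w^N$ and $z^Nw^{N-1}$. Including $b$ and $c$, the gate is then a polynomial function of $(N+1)^2-1$ parameters. Such gates lie in a proper algebraic subset, so a generic gate needs $2N-1$ photons.

Finally, let $N\geq2$ and consider the gate that exchanges $|0\rangle$ and $|1\rangle$ and preserves the other Fock states,
\begin{equation}
T=z+w+\sum_{k=2}^N\frac{(zw)^k}{k!}.
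\end{equation}
By Eq.~(\ref{necessary}), $H$ contains $z^{N+1}w^N$ if $h\neq0$, and $z^Nw^N$ if $h=0$. In both cases $K\geq2N$, which completes the proof.

Small cases can be solved by hand. The Hadamard gate on $|0\rangle,|1\rangle$ needs one photon, because
\begin{equation}
1+z+w-zw\equiv e^{-w}(1+z+2w)\pmod{w^2}.
\end{equation}
The unitary qutrit gate
\begin{equation}
\hat T=\frac12\begin{pmatrix}1&-1&\sqrt2\\-1&1&\sqrt2\\ \sqrt2&\sqrt2&0\end{pmatrix}
\end{equation}
is obtained with three photons. Indeed, with $l_1=z+1$, $l_2=w+1$ and $l_3=z+w-1$ we have
\begin{equation}
2T=l_1l_2l_3+\tfrac13l_1+\tfrac13l_2-\tfrac43l_3 ,
\end{equation}
so that $A_{23}=A_{13}=\frac13$ and $A_{12}=-\frac43$.

\section{Multimode gates}

Consider $m\geq2$ modes with Fock states labeled by $\mu\in\Lambda=\{0,\ldots,N\}^m$, and let $D=(N+1)^m$. A gate is now a nonzero $D\times D$ matrix. Its kernel is a combination of the monomials $z^\mu w^\nu$ with $\mu,\nu\in\Lambda$.

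\emph{A generic gate requires more than $\sqrt2D-2m-2$ photons. Every gate can be implemented exactly with at most $[\sqrt2+o(1)]D$ photons as $D\rightarrow\infty$, whether $N$ or $m$ or both grow.}

The lower bound follows by counting parameters. The Taylor coefficients of $He^Q$ are polynomial functions of the edge weights, the loop coefficients, the nonconstant coefficients of $Q$, and a prefactor. The number of these parameters is
\begin{align}
&\tfrac12K(K-1)+(2m+1)K+(m+1)(2m+1)\nonumber\\
&\qquad<\tfrac12(K+2m+2)^2 .
\end{align}
If $K\leq\sqrt2D-2m-2$, this is less than $D^2$, and the reachable gates lie in a proper algebraic subset. This subset is closed, so a generic gate is not even a limit of reachable gates.

To match this bound, almost every pair of vertices must control one matrix element. We divide the gate into submatrices and the vertices into blocks, and store each submatrix in the edges between one pair of blocks. A small additional graph then reads out and assembles the submatrices.

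Let $\mathcal B=\{\mu:0\leq\mu_k\leq N_k\}$ be a box with $N_k\leq N$ that contains $L$ points. Suppose that $\Lambda$ is covered by $g$ disjoint translates $\xi_a+\mathcal B$, where $\xi_a\in\Lambda$ and $a=1,\ldots,g$. Let $\mathcal R$ be the ring of power series in $y_1,\ldots,y_m$ in which all monomials $y^\mu$ with $\mu\notin\mathcal B$ are set to zero. Its dimension is $L$.

We first construct one block. The monomials $v^\mu$ with $\mu\in\mathcal B$ are independent functions on $\mathbb C^m$, so there are points $v_1,\ldots,v_L$ for which the matrix $(v_i^\mu)$ is invertible. Choose a further point $v_0$ at which none of the corresponding Lagrange polynomials vanishes. Let $\kappa_1,\ldots,\kappa_L$ be their values at $v_0$, and let $\kappa_0=-1$. Then all $\kappa_i$ are nonzero and
\begin{equation}
\sum_{i=0}^L\kappa_iv_i^\mu=0,\qquad\mu\in\mathcal B .
\end{equation}
Put $\ell_i=1-\sum_{k=1}^m v_{ik}y_k$. In both $\ell_i^{-1}$ and $\ell_i^{-2}$, the coefficient of $y^\mu$ equals $v_i^\mu$ times a positive number that does not depend on $i$. Consequently $\sum_{i=0}^L\kappa_i\ell_i^{-1}=0$ in $\mathcal R$, and $\ell_1^{-2},\ldots,\ell_L^{-2}$ form a basis of $\mathcal R$.

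A block consists of $L+1$ vertices with loops $\ell_i+\kappa_iy_0$ and no edges, where $y_0$ is one more variable. Let $p$ be its polynomial, let $p_j$ be the polynomial with vertex $j$ removed, and let $U=\prod_{i=0}^L\ell_i$. In $\mathcal R$ we have
\begin{align}
\partial_{y_0}p\,|_{y_0=0}&=U\sum_i\kappa_i\ell_i^{-1}=0,\nonumber\\
\partial_{y_0}p_j|_{y_0=0}&=U\ell_j^{-1}\sum_{i\neq j}\kappa_i\ell_i^{-1}=-\kappa_jU\ell_j^{-2}.
\label{block}
\end{align}
Since $U$ is invertible, the elements in the second line, with $j=1,\ldots,L$, form a basis of $\mathcal R$.

The block is read out by the map
\begin{equation}
\mathcal L_z=\partial_{y_0}\prod_{k=1}^m(1+z_k\partial_{y_k})^{N_k}\Big|_{y=0},
\end{equation}
whose factors act like the parallel quantum scissors of Ref.~\cite{Ralph09}. It sends $y_0y^\mu$ with $\mu\in\mathcal B$ to a nonzero multiple of $z^\mu$, and all other monomials to zero. By Eq.~(\ref{block}), $\mathcal L_zp=0$, while the polynomials $E_j(z)=\mathcal L_zp_j$, $j=1,\ldots,L$, form a basis of the span of $z^\mu$, $\mu\in\mathcal B$.

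We now take $s=\lceil\sqrt2g\rceil+1$ blocks, each with its own variables $y^{(\sigma)}$. Since $s(s-1)/2\geq g^2$, we can assign a different pair of blocks $\sigma<\tau$ to every ordered pair of translates $(a,b)$. For each such pair we join vertex $i$ of block $\sigma$ to vertex $j$ of block $\tau$ by an edge $A^{ab}_{ij}$, where $1\leq i,j\leq L$. Let $H(y)$ be the polynomial of this graph. Using Rule 2, we combine it with
\begin{align}
F=\sum_{a,b}&z^{\xi_a}w^{\xi_b}\,y_0^{(\sigma)}y_0^{(\tau)}\nonumber\\
&\times\prod_{k=1}^m\big(1+z_ky_k^{(\sigma)}\big)^{N_k}\big(1+w_ky_k^{(\tau)}\big)^{N_k},
\label{readout}
\end{align}
where $\sigma$ and $\tau$ depend on $(a,b)$. The result is a graph for $\Psi=F(\partial_y)H|_{y=0}$.

The term $(a,b)$ of $F$ applies $\mathcal L_z$ to block $\sigma$ and $\mathcal L_w$ to block $\tau$, and sets the variables of the other blocks to zero. For all edge weights, $\Psi$ therefore lies in the space $V$ spanned by $z^{\xi_a+\mu}w^{\xi_b+\nu}$ with $\mu,\nu\in\mathcal B$. This space contains the kernel of every gate. Because $\mathcal L_zp=\mathcal L_wp=0$, a matching contributes to the term $(a,b)$ only if it touches both $\sigma$ and $\tau$. The empty matching does not contribute at all, and a single edge contributes only to its own term. Using $p(0)=1$, we obtain
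\begin{equation}
\Psi=\sum_{a,b}z^{\xi_a}w^{\xi_b}\sum_{i,j=1}^LA^{ab}_{ij}E_i(z)E_j(w)+O(A^2).
\end{equation}
The linear part maps onto $V$, and $\Psi=0$ at $A=0$. Hence a nonzero multiple of every element of $V$ is reached exactly, and the setup with $h=0$ implements every gate.

Each of the $g^2$ terms of $F$ has at most $4mN+1$ factors of the form allowed in Rule 3. The number of vertices thus satisfies
\begin{equation}
K\leq(\sqrt2g+2)(L+1)+6g^2(4mN+1),
\label{count}
\end{equation}
which implies
\begin{equation}
\frac KD\leq\sqrt2\,\frac{gL}{D}+\frac{2L}{D}+O\Big(\frac{g^2mN}{D}\Big).
\end{equation}

It remains to choose the box. For large $N$ we divide only the first mode, taking $N_1+1=\lceil N^{2/3}\rceil$ and $N_k=N$ for $k>1$. Then $g=\lceil(N+1)/(N_1+1)\rceil=O(N^{1/3})$, $L/D=O(N^{-1/3})$ and $gL/D=1+O(N^{-1/3})$. Moreover, $g^2mN/D=O(N^{-1/3})$ uniformly in $m\geq2$, because $m/(N+1)^{m-2}\leq2$.

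For large $m$ we take $N_k=0$ for the first $\lfloor m/3\rfloor$ modes and $N_k=N$ for the others. Then $g=(N+1)^{\lfloor m/3\rfloor}$, $gL=D$ and $L/D\leq2^{-\lfloor m/3\rfloor}$. For $m\geq3$ we also have $g^2mN/D\leq m(N+1)^{1-m/3}\leq m2^{1-m/3}$. The better of the two choices gives
\begin{equation}
\frac KD\leq\sqrt2+O\big(\min\{N^{-1/3},\,m2^{-m/3}\}\big).
\end{equation}
The error term vanishes as $D\rightarrow\infty$. So does $m/D$ in the lower bound, since $m\leq\log_2D$. This proves Eq.~(\ref{main2}).

For small systems it is better to take $\mathcal B=\Lambda$, $g=1$ and only two blocks. Then $F$ is a single product. It is the polynomial of a disjoint union of $2mN+1$ graphs with two vertices each, so every gate satisfies
\begin{equation}
K\leq2D+4mN+4 .
\end{equation}

\section{Discussion and conclusions}

The same graphs can be used for state preparation. Let all $2m$ variables $z$ and $w$ refer to output modes. The Gaussian state with Bargmann function $\exp(\epsilon\sum_iu_il_i+\epsilon^2\sum_{i<j}A_{ij}u_iu_j)$ is normalizable for small $\epsilon$. Detection of one photon in each auxiliary mode leaves the state with Bargmann function $H$. Every two-mode state with at most $N$ photons in total can therefore be prepared with $N+10$ detected photons, and a generic one with $N$. Every state of $2m\geq4$ modes with at most $N$ photons per mode can be prepared with $[\sqrt2+o(1)](N+1)^m$ photons. For fixed $m$ and at most $N$ photons in total, the general bound of Ref.~\cite{Aralov25} is of order $N^{2m+1}$. The refined decomposition given there has a number of parameters linear in the number of added photons, so it generically needs at least of order $N^{2m}$ of them.

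We have not addressed the heralding rate. By Eq.~(\ref{W}), the single-mode setup succeeds on an input $|\psi\rangle$ with probability
\begin{equation}
p_{\mathrm{succ}}=(1-\lambda^2)\,|\mathcal N|^2\epsilon^{2K}\,\|\hat W_H|\psi\rangle\|^2 ,
\end{equation}
where $\hat W_H$ is defined by Eq.~(\ref{WP}). This is positive unless the operation annihilates the input, but it may be very small. A circuit with the fewest photons need not have the highest rate. The single parameter $\epsilon$ can be replaced by one parameter per detector, and such parameters have been optimized for state preparation in Ref.~\cite{Fiurasek26}.

The scheme also needs the auxiliary squeezed state (\ref{ancilla}), which has no counterpart in Ref.~\cite{Fiurasek09}, and its exactness assumes lossless optics and ideal photon counting. In the constructions that cover all targets, the weights lie, up to rescaling, near an explicit point where the Jacobian has full rank. They can then be found by the convergent iteration behind the inverse function theorem. For the generic counts $d$ and $2N-1$ we have shown only that the design equations have a solution. We do not know the smallest constant that can replace $10$ in Eq.~(\ref{main1}).

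In summary, joint detection of added, subtracted and auxiliary photons extends the engineering of functions of $\hat n$ to arbitrary polynomial operations and arbitrary gates on truncated Fock spaces. We have determined the required number of detected photons to within an additive constant for every single-mode polynomial. For gates, we have determined the generic and worst-case numbers exactly for one mode (the latter for $N\geq2$) and to leading order for several modes.

\end{document}
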